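\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\HH}{{\mathbb H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sol}{\textup{Sol}}

\begin{document}

\title{Quasiconformal Homogeneity of Surfaces of Large Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a $K$-quasiconformally homogeneous hyperbolic surface with systole $\lambda<\infty$ satisfies $\log K\geq\min\{\eps_0,e^{-\sqrt{2\lambda}}\}$, where $\eps_0>0$ is an effective universal constant. For closed surfaces of genus $g$, this gives a lower bound on $\log K$ that decays more slowly than every power of $g$. It solves a problem of Bonfert-Taylor, Canary and Taylor, and answers a question of Vlamis, who asked for a bound of order $g^{-2}$. We also answer a second question of Vlamis, by constructing surfaces of large systole with exponentially many mapping classes of dilatation close to $1$.
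\end{abstract}

\section{Introduction and statement of results}

A hyperbolic surface $M$ is {\em $K$-quasiconformally homogeneous} if any point of $M$ can be sent to any other by a $K$-quasiconformal homeomorphism of $M$. The notion goes back to Gehring and Palka~\cite{GP}. In each dimension $n\geq3$, Bonfert-Taylor, Canary, Martin and Taylor~\cite{BCMT} used rigidity to bound $K$ away from $1$ for all hyperbolic manifolds other than hyperbolic space. Whether this holds for surfaces is open. It was proved for genus zero surfaces by Kwakkel and Markovic~\cite{KM}, and for hyperelliptic surfaces by Bonfert-Taylor, Bridgeman, Canary and Taylor~\cite{BBCT}. It is also known if the maps are required to be homotopic to isometries~\cite{BBCT,BMRT}, or to lie in the Torelli group~\cite{Gr,V} or in certain other subgroups of the mapping class group~\cite{V}.

Without such restrictions, what is known rests on compactness. The systole $\lambda(M)$ tends to infinity as $K\to1$~\cite{BBCT}, and so for each genus $g$ there is a constant $K_2^g>1$ which bounds $K$ from below on closed surfaces of genus $g$. The first problem in the survey of Bonfert-Taylor, Canary and Taylor~\cite[Problem 1]{BCT} is to bound $K_2^g$ explicitly. Vlamis~\cite{V} proved that $\log K\geq 1/(7000g^2)$ when the maps lie in a torsion-free subgroup of the mapping class group, and asked whether a bound of order $g^{-2}$ holds in general~\cite[Question 1.8]{V}.

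\medskip

We obtain a much stronger bound, from an estimate that holds in every topological type.

\begin{thma}[Homogeneity and the systole]
There is a universal constant $\eps_0>0$ such that every $K$-quasiconformally homogeneous hyperbolic surface $M$, other than the hyperbolic plane, satisfies
\[ \log K\geq\min\left\{\eps_0,\ e^{-\sqrt{2\lambda(M)}}\right\}. \]
\end{thma}

The constant $\eps_0$ can be computed from the proof, although we do not evaluate it.

The strategy is taken from Kwakkel and Markovic~\cite{KM}: move a geodesic of almost minimal length around the surface until its copies cross in a way that produces a curve shorter than the systole. Their forbidden configuration consists of three geodesics, and depends on planarity. Ours consists of two geodesics crossing at an angle much smaller than $e^{-\lambda(M)/4}$, which is forbidden on every surface. The difficulty is that a single map positions a geodesic only up to an error of order $\log K$. We first show, by a winding number argument, that directions as well as points can be prescribed up to this error. We then combine ten maps of a given accuracy into one that is far more accurate, and iterate. The iteration is modelled on the Solovay--Kitaev theorem, see~\cite{DN}. The Lie group estimates used there are not available for quasiconformal maps, so we keep precise track only of the two endpoints of one geodesic.

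\begin{cor}\label{cor_closed}
If $M$ is a $K$-quasiconformally homogeneous closed hyperbolic surface of genus $g$, then
\[ \log K\geq\min\left\{\eps_0,\ e^{-2\sqrt{\log 4g}}\right\}. \]
In particular, for every $a>0$ there is a constant $c_a>0$ with $\log K_2^g\geq c_a\,g^{-a}$ for all $g\geq2$.
\end{cor}

This solves the problem from~\cite{BCT} and answers the question from~\cite{V}. We do not obtain a bound independent of the genus. Vlamis showed that such a bound would follow if, on surfaces of large systole, the number of mapping classes of small dilatation were at most linear in $g$, and asked whether this is so~\cite[Question 1.4]{V}. Proposition~\ref{prop_count} shows that the number can be exponential in $g$.

Section 2 contains the notation, the distortion estimates and the proof of Proposition~\ref{prop_count}. Theorem A and its corollary are proved in section 3. Section 4 describes the limits of the method.

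\section{Preliminaries}

\subsection{Definitions}

Let $\HH$ be the upper half-plane with its metric $d_\HH$ of curvature $-1$, and write $M=\HH/\Gamma$ with $\Gamma\neq\{1\}$. The {\em systole} $\lambda=\lambda(M)$ is the infimum of the lengths of homotopically non-trivial closed curves in $M$. We write $|\gamma|$ for the translation length of $\gamma\in\Gamma$, and $D(z,r)$ for a closed hyperbolic disk.

Quasiconformal maps preserve orientation. Quasiconformal homeomorphisms of $\HH$ are extended to the Riemann sphere by reflection, which does not change their dilatation. Suppose that $M$ is $K$-quasiconformally homogeneous with $K>1$. Put
\[ \eps=\log K, \]
and let $\NN_n$ be the set of $K^n$-quasiconformal homeomorphisms $f$ of $\HH$ with $f\Gamma f^{-1}=\Gamma$. Then $\NN_n^{-1}=\NN_n=\Gamma\NN_n$ and $\NN_m\NN_n\subset\NN_{m+n}$. Homogeneity says that for all $z,w\in\HH$ some $f\in\NN_1$ has $f(z)=w$.

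We identify $G=\mathrm{PSL}(2,\R)$ with the unit tangent bundle of $\HH$, by letting $x\in G$ correspond to the image under $x$ of the upward unit vector at $i$. This vector is based at $x(i)$. Let $d$ be the usual (Sasaki) distance on the unit tangent bundle, which is left-invariant. For a quasiconformal homeomorphism $f$ of $\HH$ and $x\in G$, let $f*x$ be the element of $G$ that agrees with $f\circ x$ at $0,1,\infty$. This defines an action on $G$ which extends left multiplication. We abbreviate $\widehat f=f*1$.

A constant is {\em universal} if it depends on neither $M$ nor $K$. The notation $O(\cdot)$ and the words {\em bounded} and {\em small} refer to universal constants.

\subsection{Geometrical estimates}

We need two known results. The first is contained in~\cite[Theorem 1.1]{BCMT}; an explicit value of the constant is given in~\cite[section 3]{BCT}. The second is Wolpert's inequality, see~\cite[Lemma 12.5]{FM}, which follows by comparing the moduli of annular covers.

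\begin{lem}\label{lem_basic}
There is a universal constant $\lambda_0>0$ such that if $M\neq\HH$ is $2$-quasiconformally homogeneous, then $\lambda(M)\geq\lambda_0$. Moreover, all non-trivial elements of $\Gamma$ are hyperbolic, and the limit set of $\Gamma$ is the whole circle.
\end{lem}

\begin{lem}\label{lem_wolpert}
If $f\in\NN_n$ and $\gamma\in\Gamma$, then $|f\gamma f^{-1}|\leq K^n|\gamma|$.
\end{lem}

The next estimate takes the place of normal family arguments.

\begin{lem}\label{lem_distortion}
Let $\varphi$ be an $e^\kappa$-quasiconformal homeomorphism of the sphere which fixes $0,1,\infty$, where $\kappa\leq1$. Then $\varphi$ moves every point a spherical distance $O(\kappa)$, and for $z\neq0,\infty$,
\begin{equation}\label{eq_log}
\bigl|\log|\varphi(z)|-\log|z|\bigr|\leq2\kappa\bigl(\bigl|\log|z|\bigr|+5\bigr).
\end{equation}
\end{lem}

\begin{proof}
Give $\C\setminus\{0,1\}$ its hyperbolic metric of curvature $-1$. By a theorem of Teichm\"uller~\cite[Chapter III]{A1}, the distance from $z$ to $\varphi(z)$ is at most $\kappa$. By Hempel's inequality~\cite{He}, the density of the metric is at least $|z|^{-1}(|\log|z||+5)^{-1}$. This dominates a multiple of the spherical density, which gives the first claim. If $\Delta$ denotes the left side of~\eqref{eq_log}, integrating the same inequality gives
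\[ \log\Bigl(1+\frac{\Delta}{|\log|z||+5}\Bigr)\leq\kappa. \]
Since $e^\kappa-1\leq2\kappa$, we obtain~\eqref{eq_log}.
\end{proof}

\begin{lem}\label{lem_action}
Let $f$ be an $e^\kappa$-quasiconformal homeomorphism of $\HH$, and let $x,y\in G$ with $d(1,y)$ bounded. If $\kappa$ is small, then
\[ d\bigl(f*(xy),(f*x)y\bigr)=O(\kappa)\quad\text{and}\quad d_\HH\bigl(f(x(i)),(f*x)(i)\bigr)=O(\kappa). \]
\end{lem}

\begin{proof}
The map $\varphi=(f*x)^{-1}\circ f\circ x$ fixes $0,1,\infty$. The two distances equal $d(\varphi*y,y)$ and $d_\HH(\varphi(i),i)$. A M\"obius transformation depends smoothly on its values at $0,1,\infty$, so Lemma~\ref{lem_distortion} gives both bounds.
\end{proof}

We will mostly use two special cases. For $f$ as in the lemma and any quasiconformal homeomorphism $h$ of $\HH$,
\begin{align}
d\bigl(\widehat{fh},\widehat f\,\widehat h\bigr)&=O(\kappa)&&\text{if $\widehat h$ is bounded,}\label{eq_prod}\\
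d\bigl(\widehat{f^{-1}h},\widehat f^{\,-1}\widehat h\bigr)&=O(\kappa)&&\text{if $\widehat f^{\,-1}\widehat h$ is bounded.}\label{eq_quot}
\end{align}
For the second, apply the lemma to $f^{-1}$, with $x=\widehat f$ and $y=\widehat f^{\,-1}\widehat h$. Note also that right multiplication by a bounded element of $G$ has bounded Lipschitz constant.

\subsection{Surfaces with many almost conformal mapping classes}

We now answer the counting question mentioned in the introduction. This subsection is independent of the proof of Theorem A.

\begin{prop}[Exponentially many mapping classes]\label{prop_count}
For all $r\geq1$ and $K>1$, there are a constant $c>0$ and closed hyperbolic surfaces $M_k$ of genus $g_k\to\infty$, such that $\lambda(M_k)\geq r$ and at least $e^{cg_k}$ mapping classes of $M_k$ contain a $K$-quasiconformal homeomorphism.
\end{prop}

\begin{proof}
Choose $n\geq4$ so large that a shear of size $2\pi\sinh(r+1)/n$ has dilatation at most $K$. The $(n,n,n)$ triangle group is residually finite, and has finitely many conjugacy classes of translation length at most $10r$, torsion included. A suitable normal subgroup of finite index therefore gives a closed surface $Y$ with $\lambda(Y)>10r$, and an isometry $\tau$ of $Y$ that rotates through $2\pi/n$ about a point $y$.

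Let $Y'$ be $Y$ with the interior of $D(y,r)$ removed. Define $\varphi\colon Y'\to Y'$ to be $\tau$ outside $D(y,r+1)$, and in polar coordinates about $y$ put
\[ \varphi(\rho,\vartheta)=\bigl(\rho,\ \vartheta+2\pi(\rho-r)/n\bigr),\qquad r\leq\rho\leq r+1. \]
Then $\varphi$ is $K$-quasiconformal and is the identity on $\partial Y'$. It acts non-trivially on $H_1(Y')=H_1(Y)$, as does every non-trivial conformal automorphism of $Y$~\cite[Theorem 6.8]{FM}.

Take a connected $k$-sheeted cover of $Y$, remove the $k$ lifts of the disk, and glue a copy of $Y'$ isometrically to each boundary circle, respecting orientations. The result is a closed Riemann surface $M_k$ of genus $g_k=(2g(Y)-1)k+1$. Apply $\varphi$ on any subset of the $k$ copies and the identity elsewhere. This gives $2^k$ maps which are $K$-quasiconformal and have distinct actions on homology.

It remains to estimate the systole. Let $\sigma$ be the glued metric, which has curvature $-1$ away from the seams. In conformal cylinder coordinates about a seam $\{x=0\}$, it has the form $F(|x|)^2(dx^2+d\vartheta^2)$, where $F$ is increasing and $F(x)^2(dx^2+d\vartheta^2)$ has curvature $-1$. The latter metric is at most $\sigma$ and equals $\sigma$ on the seam, so it is a supporting metric in the sense of Ahlfors. By his form of the Schwarz Lemma~\cite[Chapter 1]{A2}, $\sigma$ is at most the hyperbolic metric of $M_k$.

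Consider a closed curve of $\sigma$-length less than $r$. If it comes within distance $r$ of a seam, it lies in the $2r$-neighbourhood of that seam. This is an annulus whose essential curves have length at least $2\pi\sinh r$. Otherwise the curve lies in an embedded hyperbolic disk of radius $r/2$. In both cases it is homotopically trivial, so $\lambda(M_k)\geq r$.
\end{proof}

\section{Quasiconformal homogeneity and the systole}

Throughout this section $M=\HH/\Gamma$ is $K$-quasiconformally homogeneous, $\Gamma$ is non-trivial, and $\eps=\log K>0$ is small.

\subsection{The crossing Lemma}

Following~\cite{KM}, we work with geodesics whose length is close to the systole.

\begin{defn}[$\delta$-short elements]
A non-trivial element $\gamma\in\Gamma$ is {\em $\delta$-short} if $|\gamma|\leq(1+\delta)\lambda$.
\end{defn}

If two short geodesics cross at too small an angle, then going along one and back along the other gives a curve that can be shortened below the systole. We record this in terms of endpoints.

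\begin{lem}[Crossing Lemma]\label{lem_crossing}
There is a universal constant $c_0>0$ with the following property. Let $\gamma,\gamma'\in\Gamma$ be $\delta$-short, where $\delta\leq1/2$ and $\delta\lambda\leq1$. Suppose that the axis of $\gamma$ has endpoints $0,\infty$ and the axis of $\gamma'$ has endpoints $u,1/v$, with $uv<0$. Then
\[ |uv|\geq c_0e^{-\lambda/2}. \]
\end{lem}

\begin{proof}
Put $a=|\gamma|/2$ and $a'=|\gamma'|/2$. After replacing $\gamma$ or $\gamma'$ by its inverse if necessary,
\[ \gamma=\begin{pmatrix}e^a&0\\0&e^{-a}\end{pmatrix},\qquad
\gamma'=\begin{pmatrix}1&u\\v&1\end{pmatrix}\begin{pmatrix}e^{a'}&0\\0&e^{-a'}\end{pmatrix}\begin{pmatrix}1&u\\v&1\end{pmatrix}^{-1}. \]
The axes differ, so $\gamma^{-1}\gamma'$ is non-trivial and has translation length at least $\lambda$. Computing its trace gives
\[ \cosh\frac\lambda2\leq\frac{\cosh(a-a')+|uv|\cosh(a+a')}{1+|uv|}\leq\cosh\frac\lambda4+|uv|\,e^{\lambda+1}, \]
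because $|a-a'|\leq\lambda/4$ and $a+a'\leq\lambda+1$. Since $\lambda\geq\lambda_0$, the difference $\cosh(\lambda/2)-\cosh(\lambda/4)$ is at least a universal positive multiple of $e^{\lambda/2}$.
\end{proof}

\subsection{Definite angles of rotation}

Homogeneity lets us prescribe the image of a point, but we must also prescribe the image of a direction. The following lemma plays the role of the lemma on definite angles of intersection in~\cite{KM}. Angles of rotation are taken in $[-\pi,\pi]$.

\begin{lem}[Definite angles of rotation]\label{lem_rotation}
There is a universal constant $\theta>0$ such that, for some $f\in\NN_3$, the element $\widehat f$ is a rotation about a point of $D(i,1)$ through an angle $\psi$ with $|\psi|\geq\theta$.
\end{lem}

\begin{proof}
Let $\theta$ be small, let $\eps\leq\theta$, and suppose that there is no such $f$. The implied constants in this proof do not depend on $\theta$. We will construct a vector field on $M$ that looks almost the same from every point, and then show that no such field exists.

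Let $f\in\NN_3$ and suppose that $r=d_\HH(i,\widehat f(i))\leq2$. In the disk model centred at $i$, write $\widehat f(z)=(az+b)/(\bar bz+\bar a)$ with $|a|^2-|b|^2=1$, so that $|b|=\sinh(r/2)$. If $|\mathrm{Im}\,a|>2|b|$, then $\widehat f$ is a rotation. Its angle $\psi$, and the distance $\rho$ from its centre to $i$, satisfy
\[ \sin^2\frac\psi2=(\mathrm{Im}\,a)^2-|b|^2\geq\frac34(\mathrm{Im}\,a)^2,\qquad\sinh\rho=\frac{|b|}{|\sin(\psi/2)|}<1. \]
By assumption $|\psi|<\theta$, and so $|\mathrm{Im}\,a|<\theta$. In all cases, therefore, $b$ and $\mathrm{Im}\,a$ are $O(\theta+r)$, and $d(1,\widehat f)=O(\theta+r)$. Applying this to $f^{-1}h$, and using Lemma~\ref{lem_action} and~\eqref{eq_quot}, we find that
\begin{equation}\label{eq_coherent}
d(\widehat f,\widehat h)=O\bigl(\theta+d_\HH(f(i),h(i))\bigr)
\end{equation}
whenever $f\in\NN_1$, $h\in\NN_2$ and $d_\HH(f(i),h(i))\leq1$.

Take a locally finite cover of $M$ by embedded disks of radius at most $\theta$, and lift it to $\HH$. For each lifted disk $U$, choose $f_U\in\NN_1$ sending $i$ to the centre of $U$, and a continuous unit vector field on $U$ that stays within $O(\theta)$ of $\widehat{f_U}$. Make these choices $\Gamma$-equivariantly. By~\eqref{eq_coherent}, the fields agree up to $O(\theta)$ on overlaps. Averaging them with a $\Gamma$-invariant partition of unity and normalising gives a continuous $\Gamma$-invariant unit vector field $V$. We regard it as a map $V\colon\HH\to G$ with $V(z)(i)=z$. Again by~\eqref{eq_coherent},
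\begin{equation}\label{eq_field}
d(V(z),\widehat h)=O\bigl(\theta+d_\HH(z,h(i))\bigr)
\end{equation}
whenever $h\in\NN_2$ and $d_\HH(z,h(i))\leq1/2$.

Given $z\in\HH$ and $w\in D(i,1)$, choose $f,h\in\NN_1$ with $f(i)=z$ and $h(i)=w$. By~\eqref{eq_prod} and~\eqref{eq_field}, $\widehat{fh}$ lies within $O(\theta)$ of $V(z)V(w)$. In particular, $fh(i)$ lies within $O(\theta)$ of the point $V(z)(w)$. Applying~\eqref{eq_field} to $fh$ at this point gives
\begin{equation}\label{eq_same}
d\bigl(V(V(z)(w)),\,V(z)V(w)\bigr)=O(\theta).
\end{equation}
Thus the isometry $V(z)$ carries the field on $D(i,1)$ to the field on $D(z,1)$, up to an error $O(\theta)$.

For a unit speed geodesic $\sigma$, let $\alpha_\sigma(t)\in\R$ be a continuous choice of the angle from $\sigma'(t)$ to $V(\sigma(t))$. For a segment $\sigma\colon[0,1]\to\HH$ of unit length, put
\[ W(\sigma)=\alpha_\sigma(1)-\alpha_\sigma(0). \]
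The segment $\sigma_0=V(\sigma(0))^{-1}\circ\sigma$ starts at $i$ and depends only on $\alpha_\sigma(0)$ modulo $2\pi$. By~\eqref{eq_same} and continuity, $\alpha_\sigma-\alpha_{\sigma_0}$ stays within $O(\theta)$ of a single multiple of $2\pi$. Hence $W(\sigma)=W(\sigma_0)+O(\theta)$. We now fix $\theta$ so small that
\begin{equation}\label{eq_determined}
\alpha_\sigma(0)\equiv\alpha_\tau(0)\pmod{2\pi}\quad\Longrightarrow\quad|W(\sigma)-W(\tau)|<1/20
\end{equation}
for all unit segments $\sigma$ and $\tau$.

By the Gauss--Bonnet formula, the sum of $W$ over the cyclically oriented sides of an equilateral triangle of side $1$ equals, up to sign, its area $0.385\ldots$ Reversing a segment changes the sign of $W$. So there is a unit segment $\tau$ with $W(\tau)<-1/10$.

By Lemma~\ref{lem_basic}, $\Gamma$ is non-elementary, and so contains a Schottky group of rank two. The convex core of the corresponding surface is compact, has geodesic boundary and has Euler characteristic $-1$. The field $V$ descends to it. By the Poincar\'e--Hopf theorem, $V$ has non-zero winding number relative to the tangent along some boundary component. Lifting this component and orienting it suitably, we obtain a geodesic line $\sigma$ with $\alpha_\sigma(t)\to\pm\infty$ as $t\to\pm\infty$.

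Let $t_*$ be the largest $t$ with $\alpha_\sigma(t)=\alpha_\tau(0)$. By~\eqref{eq_determined}, we have $\alpha_\sigma(t_*+1)<\alpha_\tau(0)$. Then $\alpha_\sigma$ takes the value $\alpha_\tau(0)$ again after time $t_*+1$, which is a contradiction.
\end{proof}

One rotation is enough to approximate every nearby isometry.

\begin{lem}\label{lem_frames}
There is a universal integer $n_0$ such that, for every $y\in G$ with $d(1,y)\leq3$, some $f\in\NN_{n_0}$ satisfies $d(\widehat f,y)=O(\eps)$.
\end{lem}

\begin{proof}
Say that $y\in G$ has {\em cost at most $n$} if $d(\widehat f,y)\leq n\eps$ for some $f\in\NN_n$. By~\eqref{eq_prod} and~\eqref{eq_quot}, a word of bounded length in bounded elements of bounded cost again has bounded cost.

By homogeneity and Lemma~\ref{lem_action}, for each $q\in\HH$ there is an element of bounded cost sending $i$ to $q$. Conjugate the rotation of Lemma~\ref{lem_rotation} by such elements. We find that the rotation $R_q$ through $\psi$ about $q$ has bounded cost whenever $d_\HH(i,q)$ is bounded.

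If $d_\HH(q,q')=\rho>0$, then $R_qR_{q'}^{-1}$ has half-trace $\cos^2(\psi/2)+\sin^2(\psi/2)\cosh\rho$. It is therefore hyperbolic, with translation length $\ell$ given by
\[ \sinh(\ell/4)=|\sin(\psi/2)|\sinh(\rho/2). \]
It moves $q'$ a distance $\Delta$ with $\sinh(\Delta/2)=|\sin(\psi/2)|\sinh\rho$. So the distance $\rho'$ from $q'$ to its axis satisfies
\[ \cosh\rho'=\frac{\sinh(\Delta/2)}{\sinh(\ell/2)}=\frac{\cosh(\rho/2)}{\cosh(\ell/4)}. \]
Since $|\psi|\geq\theta$, every $\ell\in(0,1]$ occurs with $\rho$ and $\rho'$ bounded. Moving the pair $q,q'$ by an isometry, we conclude that every hyperbolic element of translation length at most $1$ whose axis meets $D(i,1)$ has bounded cost.

Fix three such axes whose one-parameter groups have linearly independent generators. Products of three translations along these axes cover a fixed neighbourhood of $1\in G$. Every $y$ with $d(1,y)\leq3$ is a product of boundedly many elements of this neighbourhood.
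\end{proof}

\subsection{The refinement Lemma}

We next study maps that almost preserve the geodesic from $0$ to $\infty$. Define the {\em coordinates} of such a map $f$ by
\[ p(f)=\bigl(f(0),\,1/f(\infty)\bigr)\in\R^2,\qquad t(f)=\log f(1)\in\R. \]
The vector $p(f)$ records the image of the geodesic, and $t(f)$ measures translation along it. The coordinates depend only on $\widehat f$, and they form a smooth chart on $G$ near the diagonal subgroup. We use the maximum norm on $\R^2$.

Let $\Sol$ be the group $\R^2\times\R$ with multiplication
\[ (p,t)(p',t')=(p+D_tp',\,t+t'),\qquad D_t(u,v)=(e^tu,e^{-t}v). \]
Coordinates compose approximately according to this law. What matters is that the error in $p$ is small {\em relative to the size of $p$}, even when that size is far below $\eps$.

\begin{lem}\label{lem_sol}
Let $f_1,\dots,f_k$, with $k\leq10$, be $e^\kappa$-quasiconformal homeomorphisms of $\HH$ with $|p(f_j)|\leq11s$ and $|t(f_j)|\leq3$, where $0<s<1$. Suppose that
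\[ \omega=s+\kappa\log(1/s) \]
is small. Then the coordinates of $f_1^{\pm1}\cdots f_k^{\pm1}$ differ from the corresponding product of the elements $(p(f_j),t(f_j))^{\pm1}\in\Sol$ by $O(\omega s)$ in $p$ and by $O(\omega)$ in $t$.
\end{lem}

\begin{proof}
Let $f$ be one of the $f_j$, with $p(f)=(u,v)$ and $t(f)=t$. Then
\[ \widehat f(x)=\frac{\mu x+u}{\mu vx+1},\qquad\mu=\frac{e^t-u}{1-ve^t}=e^t+O(s). \]
Put $T(x)=u+e^tx$. For real $x=O(s)$ we have $\widehat f^{\,\pm1}(x)=T^{\pm1}(x)+O(s^2)$. For $x>0$ with $\log x$ bounded we have $\log\widehat f^{\,\pm1}(x)=\log x\pm t+O(s)$.

Write $f=\widehat f\circ\varphi$. Both $\varphi$ and $\varphi^{-1}$ satisfy~\eqref{eq_log} and preserve the sign of a real number. So for real $x\neq0$ with $x=O(s)$,
\[ |\varphi^{\pm1}(x)-x|\leq|x|^{1-4\kappa}-|x|\leq4\kappa|x|^{1-4\kappa}\log\frac1{|x|}=O(\omega s). \]
In the last step we used that the expression increases with $|x|$ for small $|x|$, and that $s^{-4\kappa}\leq e^{4\omega}$. Also $\log\varphi^{\pm1}(x)=\log x+O(\kappa)$ when $\log x$ is bounded. Therefore
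\begin{align*}
f^{\pm1}(x)&=T^{\pm1}(x)+O(\omega s)&&\text{if $x=O(s)$,}\\
\log f^{\pm1}(x)&=\log x\pm t+O(\omega)&&\text{if $\log x$ is bounded.}
\end{align*}
The same estimates apply to $z\mapsto1/f(1/z)$, whose coordinates are $((v,u),-t)$. The lemma follows by tracking the points $0$, $\infty$ and $1$ through the $k$ factors.
\end{proof}

\begin{defn}[$(s,\eta)$-dense families]
The family $\NN_n$ is {\em $(s,\eta)$-dense} if, for every $(p,t)$ with $|p|\leq10s$ and $|t|\leq2$, some $f\in\NN_n$ satisfies
\[ |p(f)-p|\leq s\quad\text{and}\quad|t(f)-t|\leq\eta. \]
\end{defn}

\begin{lem}[Refinement Lemma]\label{lem_refine}
There is a universal constant $C_0\geq1$ with the following property. Suppose that $\NN_n$ is $(s,\eta)$-dense, with $0<s<1$, and that
\[ C_0\bigl(s+n\eps\log(1/s)\bigr)\leq\eta\quad\text{and}\quad C_0\eta s\leq s'\leq s/10. \]
Then $\NN_{10n}$ is $(s',3\eta)$-dense.
\end{lem}

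\begin{proof}
The hypotheses give $\eta\leq1/(10C_0)$ and $\omega=s+n\eps\log(1/s)\leq\eta/C_0$. The implied constants below do not depend on $C_0$.

By density, choose $b\in\NN_n$ with
\[ p(b)=(u,v)\in[9s,11s]^2,\qquad|t(b)|\leq\eta, \]
and for each $a\in[-2,2]$ choose $h_a\in\NN_n$ with
\[ |p(h_a)|\leq s,\qquad|t(h_a)-a|\leq\eta. \]
Let $(p,t)$ be given, with $|p|\leq10s'\leq s$ and $|t|\leq2$. We will correct $h_t$ by conjugates of $b$. Define $A$ and $B$ by
\[ p-p(h_t)=\bigl((A-3)u,\,(B-3)v\bigr). \]
Then $|A-3|$ and $|B-3|$ are at most $2/9$. In particular $AB>4$, so the polynomial $X^2-AX+A/B$ has two positive roots $e^a$ and $e^{a'}$. They satisfy
\[ e^a+e^{a'}=A,\qquad e^{-a}+e^{-a'}=B. \]
As $A,B<e^2$, both $a$ and $a'$ lie in $[-2,2]$. By construction,
\begin{equation}\label{eq_exact}
D_a\,p(b)+D_{a'}\,p(b)-3p(b)+p(h_t)=p.
\end{equation}

Now set
\[ f=(h_a\,b\,h_a^{-1})\,(h_{a'}\,b\,h_{a'}^{-1})\,b^{-3}\,h_t\in\NN_{10n}, \]
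and evaluate the corresponding word in $\Sol$. Conjugation in $\Sol$ is given by
\[ (q,\tau)(q',\beta)(q,\tau)^{-1}=(D_\tau q'+q-D_\beta q,\ \beta). \]
So the first bracket contributes $(D_a\,p(b)+O(\eta s),\,t(b))$, and the second contributes the same with $a'$ in place of $a$. Both brackets and $b^{-3}$ have $t$-coordinate $O(\eta)$. Hence the $p$-coordinates of the four blocks add, up to an error $O(\eta s)$. By~\eqref{eq_exact}, the product in $\Sol$ is
\[ \bigl(p+O(\eta s),\ t(h_t)-t(b)\bigr). \]
Lemma~\ref{lem_sol}, with $\kappa=n\eps$, now gives
\[ |p(f)-p|=O(\eta s),\qquad|t(f)-t|\leq2\eta+O(\omega). \]
For $C_0$ large enough, these are at most $s'$ and $3\eta$ respectively.
\end{proof}

\subsection{Proof of Theorem A}

We apply the Refinement Lemma for as long as the dilatation stays close to $1$, and then use the resulting maps to violate the Crossing Lemma unless $\lambda$ is large.

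\begin{proof}[Proof of Theorem A]
A $1$-quasiconformally homogeneous surface is $K$-quasiconformally homogeneous for all $K>1$, so it suffices to treat $K>1$. Put $L=\log(1/\eps)$. We show that
\begin{equation}\label{eq_goal}
\lambda\geq L^2/2
\end{equation}
whenever $\eps$ is less than a universal constant $\eps_0$. This is equivalent to $\eps\geq e^{-\sqrt{2\lambda}}$. We may assume that $\lambda\leq L^2$.

Choose an $L^{-3}$-short element $\gamma\in\Gamma$, and conjugate $\Gamma$ so that the axis of $\gamma$ has endpoints $0$ and $\infty$. Let $J$ be the largest integer with $10^J\eps L^4\leq1$, so that
\begin{equation}\label{eq_J}
J=\frac{L}{\log10}-O(\log L).
\end{equation}
Define
\[ n_j=10^jn_0,\qquad\eta_j=10^j\eps L^3,\qquad s_0=\eps L,\qquad s_{j+1}=L\eta_js_j. \]
For $0\leq j<J$ we have
\begin{equation}\label{eq_ratio}
\eps\leq L\eta_j\leq10^{j-J}\leq1/10.
\end{equation}

We claim that $\NN_{n_j}$ is $(s_j,\eta_j)$-dense for $0\leq j\leq J$. For $j=0$, Lemma~\ref{lem_frames} realises the prescribed coordinates up to an error $O(\eps)$, which is less than both $s_0$ and $\eta_0$ when $L$ is large. Suppose that the claim holds for some $j<J$. By~\eqref{eq_ratio}, we have $\eps^{j+1}\leq s_j\leq\eps L$, and so $\log(1/s_j)\leq L^2$. Therefore
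\[ s_j+n_j\eps\log(1/s_j)\leq\eps L+n_010^j\eps L^2=O(\eta_j/L). \]
For large $L$, the Refinement Lemma applies with $s'=s_{j+1}$. Since $3\eta_j\leq\eta_{j+1}$, the claim follows.

Multiplying the upper bounds in~\eqref{eq_ratio} gives $s_J\leq10^{-J^2/2}$. By the claim, there is $f\in\NN_{n_J}$ for which $p(f)=(u,v)$ lies within $s_J$ of $(-10s_J,10s_J)$. Then
\[ uv<0\quad\text{and}\quad|uv|\leq121\cdot10^{-J^2}. \]
The element $\gamma'=f\gamma f^{-1}\in\Gamma$ has an axis with endpoints $u$ and $1/v$. As $n_J\eps\leq n_0L^{-4}$, Lemma~\ref{lem_wolpert} gives
\[ |\gamma'|\leq e^{n_0L^{-4}}(1+L^{-3})\lambda\leq(1+L^{-2})\lambda. \]
So the Crossing Lemma applies with $\delta=L^{-2}$, and yields $c_0e^{-\lambda/2}\leq121\cdot10^{-J^2}$. By~\eqref{eq_J},
\[ \lambda\geq2J^2\log10-O(1)=\frac{2}{\log10}L^2-O(L\log L). \]
Since $2/\log10>1/2$, this proves~\eqref{eq_goal} for large $L$.
\end{proof}

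\begin{proof}[Proof of Corollary~\ref{cor_closed}]
An open disk of radius $\lambda/2$ embeds in $M$. Comparing areas gives $2\pi(\cosh(\lambda/2)-1)\leq4\pi(g-1)$, and hence $\lambda\leq2\log4g$. Now apply Theorem A.
\end{proof}

\section{Concluding remarks}

Kwakkel and Markovic~\cite{KM} pointed out that the known proof that $\lambda(M)\to\infty$ as $K\to1$ gives no explicit estimate. Inequality~\eqref{eq_goal} supplies one. Its quadratic order is the most our iteration can give: each step multiplies the bound on the logarithm of the dilatation by a constant, so there are only $O(L)$ steps, and each step improves the accuracy by a factor of at most $e^L$.

The existence of a lower bound for $K$ independent of the surface remains open, even for closed surfaces. The examples of Proposition~\ref{prop_count} rule out the linear counting bound proposed in~\cite{V}. They do not rule out a bound for $K$, since all the maps constructed there fix a subsurface pointwise. As an intermediate step, is $\log K$ always bounded below by a constant times a negative power of $1+\lambda(M)$?

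\end{document}
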